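\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{How Small Can Maker's Board for a Sparse Graph Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obse}[theo]{Observation}
\newcommand{\rr}{\hat r'}

\begin{document}
\maketitle

\begin{abstract}
Gebauer proved that Maker can build any $n$-vertex graph of maximum degree $d$ on a suitable board with $c(d)n$ edges. We show that the best constant is $2^{\Theta(d)}$, and that it is $2^{d}d^{\Theta(1)}$ for bipartite graphs. We also show that the degree bound cannot be replaced by a bound on the degeneracy. For $k$-degenerate graphs the best constant is $(\log d)^{\Theta(1)}$ if $k=2$, and it is $\sqrt d$, up to logarithmic factors, for every fixed $k\ge3$.
\end{abstract}

\section{Introduction}

In the \emph{$G$-game} on a graph $H$, the \emph{board}, Maker and Breaker alternately claim free edges of $H$. Maker starts, and he wins if his edges contain a copy of $G$. Let $\rr(G)$ be the least number of edges of a board on which he can force a win. Let $c(d)$ be the supremum of $\rr(G)/|V(G)|$ over all graphs of maximum degree at most $d$. Gebauer \cite{G1,G2} proved that $c(d)$ is finite; the board in \cite{G1} gives $c(d)\le\exp(O(d^8\log d))$. We show that $c(d)=2^{\Theta(d)}$.

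\begin{theo}\label{t:degree}
Let $G$ have $n$ vertices and maximum degree at most $d$, where $d\ge1$.
\begin{itemize}
\item[(i)] We have $\rr(G)\le10^5d^94^dn$. If $G$ is bipartite, then $\rr(G)\le10^5d^92^dn$.
\item[(ii)] If $G$ is connected and $d$-regular, then $\rr(G)\ge2^{d/2}n/(8d)$. If $G=K_{d,d}$, then $\rr(G)\ge d2^dn/30$.
\end{itemize}
\end{theo}

A graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbors. Feldheim and Krivelevich \cite{FK} showed that on a large complete board Maker builds such a graph in $2^{O(k)}n$ rounds. It is natural to expect that a board with $O_k(n)$ edges also suffices. This is false for every $k\ge2$, and we determine by how much it fails. Define $c_k(d)$ like $c(d)$, but with the supremum restricted to $k$-degenerate graphs.

\begin{theo}\label{t:upper}
We have $c_1(d)\le4$ and $c_2(d)=O(\log^{36}d)$. For every fixed $k$ we have $c_k(d)=O(\sqrt d\log^{24}d)$.
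\end{theo}

\begin{theo}\label{t:lower}
Let $d$ be sufficiently large.
\begin{itemize}
\item[(i)] For every $n\ge d^{16}$ there is a $3$-degenerate bipartite graph $G$ with $n$ vertices, maximum degree at most $d$ and $\rr(G)=\Omega(n\sqrt d/\log^2d)$.
\item[(ii)] For $n=d^{16}$ there is a $2$-degenerate bipartite graph $G$ with $n$ vertices, maximum degree at most $d$ and $\rr(G)=\Omega(n\log d/\log\log d)$.
\end{itemize}
\end{theo}

Together these theorems give
\[
c_1(d)=\Theta(1),\qquad c_2(d)=(\log d)^{\Theta(1)},\qquad c_k(d)=d^{1/2+o(1)}\quad(k\ge3).
\]
With no restriction on the degree, some $3$-degenerate graphs need $n^{33/32-o(1)}$ edges, while $n^{3/2+o(1)}$ edges suffice for every fixed degeneracy. We do not determine the base of the exponential $c(d)$ for non-bipartite graphs: it remains between $2$ and $4$.

By strategy stealing, $\rr(G)$ is at most the size Ramsey number of $G$. The latter can be superlinear already for maximum degree three \cite{RS}, but this gives no lower bound for the game. As in \cite{G1}, our boards are derived from blow-ups of $G$. Theorem \ref{t:degree}(i) combines two known ideas: Maker can build pseudo-random graphs \cite{FKPS}, and such graphs admit a greedy embedding \cite{CRST}. For Theorem \ref{t:upper} Maker plays at random, following Bednarska and {\L}uczak \cite{BL} and Ferber, Krivelevich and Naves \cite{FKN}. The new point is that all the damage done by Breaker is then described by a graph of bounded degree (Lemma \ref{l:conflict}).

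\paragraph{Notation}
Given an ordering of $V(G)$, the earlier neighbors of a vertex are its \emph{parents} and the later ones are its \emph{children}. For upper bounds we split the board into edge-disjoint subgames, and Maker answers each move of Breaker in the same subgame. Extra edges never harm him, so we let him play second and allow him to pass. Asymptotic notation refers to $d\to\infty$ with $k$ fixed.

For a sum $Z$ of independent $[0,1]$-valued variables we use Hoeffding's inequality and the Chernoff bounds $\Pr[Z\ge2z]\le e^{-z/3}$ for $z\ge\mathbb EZ$, $\Pr[Z\le z/2]\le e^{-z/8}$ for $0\le z\le\mathbb EZ$, and $\Pr[Z\ge z]\le2^{-z}$ for $z\ge6\mathbb EZ$.

\section{Proof of Theorem \ref{t:degree}}

\subsection{Maker's Strategy}

We use a one-sided form of the discrepancy game in \cite{AKSS}.

\begin{lemm}\label{l:disc}
Let $0<\varepsilon<1$ and let $\mathcal F$ be a family of $x$-element sets with $2|\mathcal F|\le e^{\varepsilon^2x/2}$. Playing second, Maker can claim at least $(1-\varepsilon)x/2$ elements of every set in $\mathcal F$.
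\end{lemm}
\emph{Proof:} A set in which Breaker has $i$ elements and Maker has $j$ gets weight $(1+\varepsilon)^i(1-\varepsilon)^j$. Maker always claims a free element for which the sets containing it have the largest total weight. Breaker's next move adds at most what Maker removed, so the total weight stays at most $2|\mathcal F|$. A set in which Maker fails would end with weight greater than $((1+\varepsilon)^{1+\varepsilon}(1-\varepsilon)^{1-\varepsilon})^{x/2}\ge e^{\varepsilon^2x/2}$. \qed

\paragraph{Construction of the board $H$}
Order $V(G)$ and let $d^-(v)$ be the number of parents of $v$. Put $\varepsilon=1/(2d)$ and $a=200d^3$. Take disjoint sets $S_v$ of size $2da\,2^{d^-(v)}\le e^{12d}$, and join $S_u$ completely to $S_v$ for every $uv\in E(G)$. Then
\[
|E(H)|=160000\,d^8\sum_{uv\in E(G)}2^{d^-(u)+d^-(v)}.
\]
Every exponent is at most $2d$. If $G$ is bipartite and one class comes first, every exponent is at most $d$. So $H$ has the size required in (i).

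On the edges between $S_u$ and $S_v$, Maker applies Lemma \ref{l:disc} to the sets $A\times B$ with $A\subseteq S_u$, $B\subseteq S_v$ and $|A|=|B|=a$. This is possible because $2e^{24da}\le e^{25da}=e^{\varepsilon^2a^2/2}$. By averaging, for every $B\subseteq S_v$ with $|B|\ge a$, fewer than $a$ vertices of $S_u$ end with fewer than $(1-\varepsilon)|B|/2$ Maker-neighbors in $B$.

After the game we embed the vertices in order. Let $B_v\subseteq S_v$ consist of the vertices that Maker has joined to the images of all embedded parents of $v$. We maintain that $|B_v|\ge(\frac{1-\varepsilon}2)^j|S_v|$ when $j$ parents are embedded. This implies $|B_v|\ge da$. When $u$ is to be embedded, each of its at most $d$ children rules out fewer than $a$ vertices of $B_u$, so a suitable image remains. This proves (i).

\subsection{Counting Copies}

Suppose that Maker wins on a board $H$ with $M$ edges and no isolated vertices. By the Erd\H{o}s--Selfridge theorem \cite{ES}, $H$ contains at least $2^{|E(G)|-1}$ copies of $G$.

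Let $G$ be connected and $d$-regular, and fix a rooted spanning tree. Map the root to a random vertex of $H$, and every other vertex to a random neighbor of the image of its predecessor in the tree. For a given embedding, the numbers of alternatives in these $n$ steps sum to at most $2M+2dM\le4dM$. By the AM--GM inequality, the embedding occurs with probability at least $(n/(4dM))^n$. Hence $(4dM/n)^n\ge2^{dn/2-1}$, which gives the first bound in (ii).

An embedding of $K_{d,d}$ is determined by the images of $d$ oriented matching edges. So $(2M)^d/(2\,d!^2)\ge2^{d^2-1}$, and $M\ge d^22^d/(2e^2)\ge d2^dn/30$. \qed

\section{Proof of Theorem \ref{t:upper}}

For a forest, ordered so that every vertex has at most one parent, replace each vertex $v$ by a set $S_v$ of size two and each edge by a $K_{2,2}$. By pairing, Maker joins every vertex of $S_u$ to $S_v$ for each child $v$ of $u$. Thus $c_1(d)\le4$. From now on $d$ is large and $\ell=\lceil\log_2d\rceil$.

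\subsection{Two Auxiliary Lemmas}

\begin{lemm}\label{l:conflict}
For every $\kappa\ge2$ there is an integer $C$ with the following property. Let $X$ and $P$ be disjoint sets with $|P|=sb$ and $b\ge C\ln(s(|X|+2))$. Playing second on the complete bipartite graph between $X$ and $P$, Maker can ensure that at the end there are
\begin{itemize}
\item a graph $F$ on $X$ of maximum degree at most $C$, and
\item a partition of $P$ into $s$ \emph{cells} of size $b$,
\end{itemize}
such that every independent set of $F$ with at most $\kappa$ vertices has a common Maker-neighbor in every cell.
\end{lemm}
\emph{Proof:} The game is finite and has perfect information. It therefore suffices to give a random strategy that succeeds with positive probability against any fixed strategy of Breaker. Put $t=|P|$ and
\[
p_1=\frac1{64\kappa},\qquad p_j=\frac{p_1\cdots p_{j-1}}{64\kappa}\quad(2\le j\le\kappa),\qquad\delta=\frac{p_1\cdots p_\kappa}{4\kappa+8}.
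\]
Maker secretly gives the edges independent uniform values in $[0,1]$. He answers a move at $x\in X$ by claiming the free edge at $x$ of least value, if there is one. Let $\Gamma_j(x)$ be the set of $y\in P$ for which $xy$ has value at most $p_j$. Let $Z_j(x)$ be the set of $y\in\Gamma_j(x)$ for which Breaker gets $xy$. For large $C$, each of the following holds with probability at least $0.9$.
\begin{itemize}
\item[(a)] For all $x$ and $j$ we have $p_jt/2\le|\Gamma_j(x)|\le2p_jt$ and $|Z_j(x)|\le16p_j^2t$.
\item[(b)] For every $Z\subseteq P$ there is a set $D(Z)\subseteq X$ of size at most $\kappa^3\lceil\delta^{-2}\rceil$ such that, for $1\le j<h\le\kappa$ and distinct $x_{j+1},\dots,x_h\in X\setminus D(Z)$,
\[
\bigl|\,|Z\cap\Gamma_{j+1}(x_{j+1})\cap\dots\cap\Gamma_h(x_h)|-p_{j+1}\cdots p_h|Z|\,\bigr|\le\delta t.
\]
\end{itemize}

The first part of (a) follows from the Chernoff bounds. For the second, let $a=\lfloor2p_jt\rfloor$ and rank the edges at each $x$ by value. After $a$ rounds at $x$, the $a$ lowest edges are all claimed. Given the play so far and the ranks of the claimed edges, the remaining ranks at $x$ are distributed uniformly over the free edges at $x$. So each of Breaker's first $a$ moves at $x$ hits one of the $a$ lowest edges with conditional probability at most $a/(t-2a)\le4p_j$. The number of hits is dominated by a binomial variable of mean at most $8p_j^2t$. A Chernoff bound and a union bound give (a).

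In (b), a fixed tuple violates the inequality with probability at most $2e^{-2\delta^2t}$, and disjoint tuples behave independently. Let $q=\lceil\delta^{-2}\rceil$. The probability that some $Z,j,h$ have $q$ disjoint violating tuples is at most
\[
\kappa^22^t\bigl(2|X|^\kappa e^{-2\delta^2t}\bigr)^q\le\kappa^2(2/e)^t.
\]
If this does not happen, take a maximal family of disjoint violating tuples for each $j,h$, and let $D(Z)$ consist of their vertices.

Assume (a) and (b). Draw an arc from $x$ to every other vertex of $D(\Gamma_1(x))\cup\bigcup_jD(Z_j(x))$. The out-degrees are bounded in terms of $\kappa$. Let the edges of $F$ be the arcs that lie on a directed cycle of length at most $\kappa$. Every $F$-neighbor of $x$ can be reached from $x$ along fewer than $\kappa$ arcs, so $F$ has maximum degree at most $C$ if $C$ is large.

An independent set of $F$ with $h\le\kappa$ vertices spans no directed cycle. It can therefore be listed as $x_1,\dots,x_h$ with no arc from $x_i$ to $x_j$ for $i<j$. Its common Maker-neighborhood contains $\bigcap_j\Gamma_j(x_j)\setminus\bigcup_jZ_j(x_j)$. Applying (b) to $\Gamma_1(x_1)$ and to each $Z_j(x_j)$, we see that this set has size at least
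\[
\Bigl(\frac{p_1\cdots p_h}2-\delta-\sum_{j=1}^h(16p_j^2p_{j+1}\cdots p_h+\delta)\Bigr)t
\ge\Bigl(\frac{p_1\cdots p_h}4-(\kappa+1)\delta\Bigr)t\ge\delta t.
\]
A random partition of $P$ into cells now fails with probability at most $s(|X|+1)^\kappa e^{-\delta b}<1$. \qed

\medskip
Consider finitely many \emph{bad} events, each determined by a specified nonempty subset of a family of independent variables. The \emph{cost} of an event $E$ with $j$ variables is $x_E=2^j\Pr[E]$.

\begin{lemm}\label{l:local}
If the bad events involving any one variable have total cost at most $1/2$, then all bad events can be avoided.
\end{lemm}
\emph{Proof:} The product of $1-x_{E'}$ over the events $E'$ sharing a variable with $E$ is at least $2^{-j}$. Thus $\Pr[E]\le x_E\prod(1-x_{E'})$, which is the hypothesis of the general Lov\'asz Local Lemma \cite{AS}. \qed

\subsection{Pools and Clashes}

Both remaining boards have the following form. Order $V(G)$ so that each vertex has at most $\kappa$ parents, and put $b=\ell^2$. The vertex set of $H$ is a disjoint union of \emph{pools}. Every $v\in V(G)$ is a \emph{member} of at least one and at most $\rho$ pools, all of the same size $s_vb$. A pool is either \emph{private}, with a single member, or \emph{centered} at a vertex $u$, in which case its members are children of $u$. Let $\Pi(P)$ be the set of parents of the members of $P$, and let $X(P)$ be the union of all pools of the vertices in $\Pi(P)$. We join each $P$ completely to $X(P)$. Hence
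\begin{equation}\label{e:size}
|E(H)|\le(\rho b)^2\sum_{uv\in E(G)}s_us_v.
\end{equation}

We will check that $P\cap X(P)=\emptyset$ and that these bipartite graphs are edge-disjoint. All $s_v$ and $|X(P)|$ will be $d^{O(1)}$. So Maker can apply Lemma \ref{l:conflict} to every pool $P$, obtaining a graph $F_P$ and a partition into cells. Everything else happens after the game. Two cells \emph{clash in $P$} if an edge of $F_P$ joins them. In a given pool, a cell clashes with fewer than $g:=Cb+1$ cells.

\begin{obse}\label{o:embed}
Suppose that every $v$ is assigned one of its pools $P(v)$ and a cell $Y(v)\subseteq P(v)$. If the pools $P(v)$ are distinct and, for every $v$, no two parents of $v$ have cells that clash in $P(v)$, then Maker owns a copy of $G$.
\end{obse}
Indeed, embed the vertices in order, each $v$ into $Y(v)$. The images of the parents of $v$ are independent in $F_{P(v)}$, so they have a common Maker-neighbor in $Y(v)$.

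\subsection{Graphs of Arbitrary Degeneracy}

Let $S$ be the least power of two with $S\ge\sqrt d$. Put
\[
\kappa=4k,\qquad r=10\ell,\qquad\rho=1+\kappa r,\qquad J=4r\ell S,\qquad\lambda=\ell^9.
\]
With about $\sqrt d$ cells per pool we can arrange that at most one pair of parents of any vertex clashes. The centered pools will absorb this one clash.

\paragraph{Construction of the board $H$}
In a $k$-degenerate graph at least half of the vertices have degree at most $4k$. So some independent set of such vertices contains a fraction $1/(8k+2)$ of all vertices. Remove such \emph{layers} $O(\ell)$ times, until the set $V_0$ of remaining vertices has size at most $n/d^3$. Put $V_0$ first, in a degeneracy order, followed by the layers in reverse order of removal. Every vertex has at most $\kappa$ parents.

Call $v$ \emph{big} if $v\notin V_0$ and $\deg v>S$, and then let $s_v=\lambda S$. For the other vertices, let $s_v/\lambda$ be the least of $1,2,4,\dots$ that is at least $\deg v$. Every vertex gets a private pool. Split the children $v$ of each big $u$ into $O(\ell^2)$ \emph{classes} according to their layer and $s_v$. For every class $A$ create $J$ pools centered at $u$. Each vertex of $A$ joins at most $r$ of them, so that:
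\begin{itemize}
\item[(P1)] any set of at most $J/2$ vertices of $A$ can be assigned distinct pools among those they joined;
\item[(P2)] each of these pools has at most $S$ members;
\item[(P3)] for every pool $Q$, each of these pools has at most $r$ members in $\Pi(Q)$.
\end{itemize}
To achieve this, treat the layers from last to first, and let each vertex of $A$ make $r$ independent uniform choices. By Hall's theorem, (P1) fails with probability at most $\sum_{a\ge1}(dJ2^{-r})^a=o(1)$. A pool has at most $dr/J\le S/6$ members in expectation, so (P2) fails with probability at most $J2^{-S}$. At most $d^2\rho$ pools $Q$ have $\Pi(Q)\cap A\ne\emptyset$. They belong to later layers, so they are already fixed and satisfy $|\Pi(Q)|\le\kappa S$. Since $\kappa Sr/J\le1$, (P3) fails with probability at most $Jd^2\rho2^{-r}=o(1)$.

The set $X(P)$ consists of pools of earlier layers or of earlier vertices of $V_0$, which gives the required disjointness. The edges meeting $V_0$ contribute at most $d|V_0|(2\lambda d)^2\le4\lambda^2n$ to the sum in \eqref{e:size}. The others contribute at most $\sum_v\kappa\cdot\lambda S\cdot2\lambda\deg v$. Thus $|E(H)|=O(\ell^{24}\sqrt d\,n)$.

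\paragraph{Choosing the cells}
Number the cells of every pool. An \emph{option} $(u,i)$, where $1\le i\le s_u$, stands for the $i$th cells of all pools of $u$. Options of distinct vertices $u,u'\in\Pi(P)$ \emph{clash in $P$} if a cell of one clashes in $P$ with a cell of the other. By (P3), an option clashes in a given pool with at most $\rho gr$ options.

Options of two parents of $v$ \emph{clash at $v$} if they clash in some pool of $v$. An option clashes at $v$ with at most $\gamma:=\rho^2g=O(\ell^4)$ options of any other parent. The \emph{weight} of a pair of options is the number of vertices at which they clash. The pairs containing a given option have total weight at most $\kappa\gamma S^2$.

Let the big vertices choose independent uniform options. We use Lemma \ref{l:local} with three types of bad events.
\begin{itemize}
\item[Type 1] Two given distinct pairs of big parents of $v$ both clash at $v$. This has probability at most $(\gamma/(\lambda S))^2$. The cost per variable is at most $16d\kappa^4(\gamma/(\lambda S))^2=o(1)$.
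\item[Type 2] Two given options $(u,i),(u',i')$ are chosen which have weight at least $S$, or which clash both in a pool centered at $u$ and in a pool centered at $u'$. An option lies in at most $\kappa\gamma S+O(\ell^2)J\rho gr=O(\ell^8S)$ such pairs. The cost per variable is $O(\ell^8/\lambda)=o(1)$.
\item[Type 3] For some $\omega\in\{1,2,4,\dots,S/2\}$, a given option $(u,i)$ is chosen together with $a=rS/\omega$ given options, each of which has weight in $[\omega,2\omega)$ with $(u,i)$. At most $\kappa\gamma S^2/\omega$ options qualify. So the events with given $u$ and $\omega$ have total cost at most
\[
\lambda S\Bigl(\frac{e\kappa\gamma S^2}{\omega a}\Bigr)^a\Bigl(\frac2{\lambda S}\Bigr)^{a+1}=2\Bigl(\frac{2e\kappa\gamma}{r\lambda}\Bigr)^a\le2^{1-r}.
\]
A variable is involved for at most $(\kappa d+1)\ell$ pairs $(u,\omega)$, so the cost per variable is $o(1)$.
\end{itemize}
Fix a choice avoiding all bad events. The remaining vertices $u$ now choose options one at a time, so as to clash with no chosen option at any vertex. This is possible because at most $\kappa\gamma\deg u<s_u$ options are excluded.

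If there is no clash at $v$, assign $v$ its private pool. Otherwise exactly one pair $u,u'$ of parents clashes at $v$, and both are big. Since Type 2 was avoided, we may name them so that their options clash in no pool centered at $u$. \emph{Send} $v$ to $u$. Then no two parents of $v$ clash in any pool of $v$ centered at $u$.

Since Types 2 and 3 were avoided, at most $\sum_\omega2\omega\cdot rS/\omega\le J/2$ vertices are sent to $u$. By (P1) they can be assigned distinct pools centered at $u$. Finally, let $Y(v)$ be the cell of the assigned pool that belongs to the option of $v$. Observation \ref{o:embed} shows that $c_k(d)=O(\ell^{24}\sqrt d)$.

\subsection{Graphs of Degeneracy Two}

Order $V(G)$ with at most $\kappa=2$ parents per vertex. In this subsection $h=3\ell$, $r=\ell^5$, $\rho=2r(\ell+1)$ and $s=\ell^{10}$.

\paragraph{Construction of the board $H$}
Let $W_0=V(G)$, and let $W_{j+1}$ consist of the vertices of $W_j$ with more than four children in $W_j$. Then $5|W_{j+1}|\le2|W_j|$, so $|W_h|\le n/d^3$. The \emph{level} of $v$ is the largest $j\le h$ with $v\in W_j$. Put $s_v=sd$ on level $h$ and $s_v=s$ elsewhere. Call $v$ \emph{delicate} if it has two parents and both have levels greater than its own and less than $h$. Every vertex that is not delicate gets just a private pool.

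Color $V(G)$ greedily with five colors so that no vertex has the color of a grandparent. Split the delicate children of each $u$ into at most $5h$ classes by level and color. For every class $A$ and every $J\in\{2,4,\dots,2^{\ell+1}\}$ create a \emph{batch} of $J$ pools centered at $u$. Each vertex of $A$ joins at most $r$ of them, so that:
\begin{itemize}
\item[(Q)] for every set of at least $J/(8g)$ vertices of $A$, all but at most $J/(4g)$ pools of the batch have a member in this set.
\end{itemize}
With $r$ independent uniform choices per vertex and $\beta=\lceil J/(8g)\rceil$, property (Q) fails with probability at most $d^\beta2^Je^{-r\beta/(4g)}<1$.

If $P$ is centered, all pools in $X(P)$ have a higher level than $P$. Hence $P\cap X(P)=\emptyset$ for all pools. Moreover, two subgames could share an edge only if one belongs to a centered pool $P$ and the other to the private pool of a vertex $w$. Then $w$ would have both a parent and a child among the members of $P$, which the coloring excludes. By \eqref{e:size}, $|E(H)|\le(\rho bs)^2(2n+d^3|W_h|)=O(\ell^{36}n)$.

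\paragraph{Choosing the pools}
An \emph{option} is now a pair $(u,Y)$, where $Y$ is a cell in a pool of $u$. It \emph{vetoes} a cell $Y'$ if $Y$ and $Y'$ clash in more than a quarter of the pools of some batch centered at $u$. An option vetoes at most $\nu:=20gh(\ell+1)=\Theta(\ell^4)$ cells. Options of two vertices with a common child are \emph{incompatible} if each vetoes the cell of the other.

We treat the levels $j=h-1,\dots,0$ in turn. On each level we first assign distinct pools and then choose cells, never choosing two incompatible options. Vertices that are not delicate take their private pools. Send each delicate $v$ of level $j$ to a parent $u$ whose option does not veto the cell of the other parent. We call the other parent the \emph{partner} of $v$. A pool of $v$ centered at $u$ is \emph{usable} for $v$ if the cells of its two parents do not clash in it.

We check Hall's condition. Let $A'$ be a nonempty set of vertices of one class that were sent to $u$. Consider the batch with $J/4<|A'|\le J/2$.
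\begin{itemize}
\item[Case 1] At least $J/(8g)$ vertices of $A'$ have the same partner. By (Q) they cover at least $3J/4$ pools. The partner's cell is not vetoed, so at least $J/2$ of these pools are usable.
\item[Case 2] There is no such partner. Then we can greedily form $g$ disjoint groups in $A'$, each of size between $J/(8g)$ and $J/(4g)$, with no partner occurring in two groups. By (Q), at least $3J/4$ pools have a member in every group. In each of these pools $Y(u)$ clashes with fewer than $g$ cells, so the pool is usable for one of those members.
\end{itemize}
Hence the delicate vertices of level $j$ can be assigned distinct usable pools.

\paragraph{Choosing the cells}
A cell $Y$ is \emph{lost} for a vertex $z$ if $(z,Y)$ is incompatible with a chosen option. Put $a=22\nu$. We maintain the invariant that, for every $z$ of lower level and every pool of $z$, treating a level makes at most $a\nu$ cells of that pool lost for $z$.

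Let $u$ have level $j$. Consider the children $v$ of $u$ that are not delicate and have another parent whose level lies in $[j,h)$. Such a child has level at least $j$, so there are at most four of them. Discard the cells of $P(u)$ that are lost for $u$. Also discard those that clash, in the pool of such a child, with an already chosen cell of its other parent. At least $s-ha\nu-4g\ge s/2$ cells remain. Each $u$ of level $j$ chooses one of them independently and uniformly. There are two types of bad events.
\begin{itemize}
\item[Type 1] Two given options of level $j$ are chosen which are incompatible, or whose cells clash in the private pool of a common child. The pools $P(u)$ are distinct, so an option lies in at most $\nu+4g$ such pairs. The cost per variable is at most $s(\nu+4g)(4/s)^2=o(1)$.
\item[Type 2] For a vertex $z$ of lower level and a pool $R$ of $z$, a given set of $a$ options is chosen, each of which makes a cell of $R$ lost for $z$. The options of $z$ in $R$ veto at most $s\nu$ cells in total, so at most $s\nu$ options qualify. The total cost for given $(z,R)$ is at most $\binom{s\nu}a(4/s)^a\le2^{-a}$. A variable is involved for at most $d\rho$ pairs $(z,R)$, so the cost per variable is $o(1)$.
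\end{itemize}
By Lemma \ref{l:local} all these events can be avoided. One option makes at most $\nu$ cells lost, so the invariant is maintained.

Finally, the vertices of level $h$ choose cells in their private pools, one at a time. All their children have private pools, and avoiding clashes there excludes fewer than $gd<sd$ cells. Observation \ref{o:embed} now applies, and Theorem \ref{t:upper} follows. \qed

\section{Proof of Theorem \ref{t:lower}}

Breaker will use a pairing strategy. On every small board we find disjoint pairs of edges such that each copy of $G$ contains both edges of some pair.

\subsection{A Selection Lemma and the Graph $G$}

\begin{lemm}\label{l:select}
Let $\sigma$ and $M$ be positive integers. Consider a graph on an ordered set $\mathcal T$ in which every vertex has at most $\sigma$ earlier neighbors. Let $\mathcal A$ be a family of subsets of $\mathcal T$, each of size at least $M$, such that no vertex has more than $\sigma$ neighbors in any one of them. If $2|\mathcal A|<e^{M/(64\sigma)}$, then some independent set contains at least $M/(16\sigma)$ elements of every set in $\mathcal A$.
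\end{lemm}
\emph{Proof:} We may assume that all sets have size $M$. Mark the vertices in order, independently with probability $1/(4\sigma)$. A vertex is \emph{open} if no earlier neighbor is marked. The marked open vertices form an independent set.

Fix $T\in\mathcal A$. Let $Z$ be the sum, over all marked vertices, of their numbers of later neighbors in $T$. Then $\mathbb EZ\le M/4$ and each summand is at most $\sigma$, so $\Pr[Z\ge M/2]\le e^{-M/(12\sigma)}$. If $Z<M/2$, at least $\lceil M/2\rceil$ vertices of $T$ are open. Whether a vertex is open is known before its coin is tossed. So the coins of the successive open vertices of $T$ may be read from an independent sequence. Its first $\lceil M/2\rceil$ coins give fewer than $M/(16\sigma)$ marks with probability at most $e^{-M/(64\sigma)}$. A union bound over $\mathcal A$ finishes the proof. \qed

\paragraph{Construction of the graph $G$}
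Let $k\in\{2,3\}$ and $n\ge d^{16}$. Put
\[
D=\lfloor d/6\rfloor,\qquad m=\lfloor n/(D+1)\rfloor\ge D^{15},\qquad N=Dm\ge n/2,\qquad K=D^2.
\]
Take a set of $m$ \emph{hubs} and $N$ independent uniform $k$-sets of hubs, called \emph{blocks}. Delete the repeated blocks and those containing a hub that lies in more than $d$ blocks. Let $G$ be the incidence graph of the hubs and the remaining blocks, padded to $n$ vertices with isolated vertices. It is bipartite and $k$-degenerate, with maximum degree at most $d$.

Fix a positive integer $r\le\sqrt D$. A \emph{list system} gives each hub $u$ a set $L(u)$ of at most $r$ objects, with no object in more than $r$ lists. For a set $U$ of hubs, let $\overline U$ consist of the hubs whose lists meet $\bigcup_{u\in U}L(u)$. Call $U$ \emph{small} if $1\le|U|\le K$.

\begin{lemm}\label{l:random}
With probability $1-o(1)$ the following hold.
\begin{itemize}
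\item[(R1)] At least $0.9N$ blocks remain, and every set of at least $m/2$ hubs contains at least $N/10$ of them.
\item[(R2)] Every small set $U$ contains fewer than $4|U|$ blocks.
\item[(R3)] For every list system there is a set $E_0$ of at most $12rm$ blocks such that, for every small $U$, fewer than $4|U|$ blocks outside $E_0$ have at least two hubs in $\overline U$.
\end{itemize}
\end{lemm}
\emph{Proof:} A given block is deleted with probability at most $ke^{-d/6}+N/\binom mk=o(1)$. So with probability $1-o(1)$ only $o(N)$ blocks are deleted. A block falls into a given set of at least $m/2$ hubs with probability at least $1/8-o(1)$. Hoeffding's inequality and a union bound over $2^m$ sets give (R1).

For a fixed set of at most $D^3$ hubs, the expected number of blocks with at least two hubs in it is at most $3N(D^3/m)^2\le m^{-1/2}$. Thus (R2) fails with probability at most $\sum_{a\ge1}m^a(m^{-1/2})^{4a}=o(1)$.

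For (R3), start with $E_0=\emptyset$. While some small $U$ violates the condition, move exactly $4|U|$ of the offending blocks into $E_0$. Suppose that the sets $U$ used have total size $a$. There are at most $(2m)^a$ such sequences of sets. Since $|\overline U|\le r^2K\le D^3$, for a fixed list system and sequence the required $4a$ different blocks exist with probability at most $m^{-2a}$. Up to renaming the objects, there are at most $(rm+1)^{rm}\le m^{2rm}$ list systems. Hence $a>3rm$ occurs for some system with probability at most $m^{2rm}\sum_{a>3rm}(2/m)^a=o(1)$. \qed

\medskip
In each of the next two subsections we fix a graph $G$ with these properties.

\subsection{Blocks of Size Three}

Let $k=3$ and let $c>0$ be a small absolute constant. Put
\[
\theta=\lfloor c\sqrt D/\ln^2D\rfloor,\qquad\mu=\lceil12(\ln K+1)\rceil,\qquad r=200\mu\theta\le\sqrt D.
\]
We show that Breaker wins on every board $H$ with at most $\theta N$ edges. Call a vertex of $H$ \emph{light} if its degree is at most $K$. At most $2\theta N/K$ vertices are not light.

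\paragraph{Labels and targets}
Consider a list system whose objects are vertices of $H$, together with its set $E_0$. Note that $|E_0|=o(N)$. An \emph{incidence} is a pair $(e,u)$, where $e\notin E_0$ is a block and $u\in e$. For $x\in W\subseteq V(H)$, it is \emph{active at $x$ in $W$} if $x\in L(u)$ and the list of another hub of $e$ meets $W$.

\begin{lemm}\label{l:active}
Every $W\subseteq V(H)$ with $1\le|W|\le K$ has a vertex at which at most $\mu$ incidences are active in $W$.
\end{lemm}
\emph{Proof:} Suppose not. Let $R$ be the number of blocks outside $E_0$ with at least two hubs whose lists meet $W$. They have $3R>\mu$ incidences. Draw $j=\lfloor(3R/\mu)\ln K\rfloor+1\le R/4$ of these incidences independently and uniformly. A given $x\in W$ lies in the list of no drawn hub with probability at most $e^{-j\mu/(3R)}<1/K$. So $W$ is covered by the lists of some set $U$ of at most $R/4$ hubs, and a minimal such $U$ is small. All $R\ge4|U|$ blocks have two hubs in $\overline U$, contradicting (R3). \qed

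\medskip
For every light $y$, order $N_H(y)$ by repeatedly removing a vertex given by Lemma \ref{l:active}. When $x$ is removed, put the \emph{label} $(x,y,e,u)$ on the edge $xy$ for each incidence $(e,u)$ that is active at $x$ in the current set. An edge gets at most $\mu$ labels from each end, so there are at most $2\mu\theta N$ labels.

A \emph{target} is a pair $\tau=(e,f)$, where $e\notin E_0$ is a block and $f$ is an injective map on its hubs with $f(u)\in L(u)$. Let $y$ be a light common neighbor of the three vertices $f(u)$. For the two of them that come first in the order of $N_H(y)$, the edge $f(u)y$ carries the label $(f(u),y,e,u)$. These two edges form the \emph{pair of $\tau$ at $y$}. The pairs of one target are disjoint. Let $t(\tau)$ be their number.

\begin{lemm}\label{l:lists}
There is a list system such that every embedding $\psi$ of $G$ into $H$ has $\psi(u)\in L(u)$ for at least $m/2$ hubs $u$.
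\end{lemm}
\emph{Proof:} Start with empty lists. While some embedding $\psi$ violates the claim, add $\psi(u)$ to $L(u)$ for every hub $u$. During the first $r$ steps the lists form a list system. Suppose that $r$ steps are made, and take $E_0$ and the labels for the lists at that moment.

In each step, (R1) gives $N/10$ blocks all of whose hubs received a new list element. At least $N/20$ of these blocks $e$ lie outside $E_0$ and are mapped by the embedding $\psi$ of that step to a light vertex $\psi(e)$. Each of them yields a label $(\psi(u),\psi(e),e,u)$. All these labels are different, since $\psi(u)$ was new in $L(u)$. Thus $rN/20\le2\mu\theta N$, contrary to the choice of $r$. \qed

\paragraph{Breaker's pairing}
Fix the lists of Lemma \ref{l:lists}, with their set $E_0$ and their labels. At most $N/100$ blocks occur in more than $r$ labels. Let $\mathcal T$ be the set of targets whose block occurs in at most $r$ labels, ordered by non-increasing $t(\tau)$. Note that $t(\tau)\le r/2$ on $\mathcal T$. Two targets are adjacent if a pair of one shares an edge with a pair of the other.

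We claim that a target $\tau$ has at most $\sigma:=8\mu r^2$ earlier neighbors. We may assume $t:=t(\tau)\ge1$. The edges in the pairs of $\tau$ carry at most $4\mu t$ labels. For every earlier neighbor $(e,f)$, one of these labels has the form $(f(u),y,e,u)$. Fix this label. The neighbor has at least $t$ pairs, and each uses a hub of $e$ other than $u$. So for some $u'\in e\setminus\{u\}$ at least $t/2$ labels have the form $(f(u'),\cdot,e,u')$. This leaves at most $2r/t$ choices for $(u',f(u'))$, and then at most $r$ choices for the third value of $f$. The total is at most $4\mu t\cdot(2r/t)\cdot r=\sigma$.

For an embedding $\psi$, let $T_\psi$ consist of the targets $(e,f)\in\mathcal T$ for which $f$ agrees with $\psi$. By Lemma \ref{l:lists} and (R1), $|T_\psi|\ge M:=\lceil N/20\rceil$. A member of $T_\psi$ is determined by its block, so any $\tau\in\mathcal T$ has at most $4\mu t(\tau)\le\sigma$ neighbors in $T_\psi$. There are at most $(r+1)^m$ different sets $T_\psi$. Since $\sigma=O(c^2D/\ln D)$, for small $c$ we have $2(r+1)^m<e^{M/(64\sigma)}$.

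Take the independent set given by Lemma \ref{l:select}. The pairs of its targets are disjoint, so Breaker can claim an edge of each. For every $\psi$, the set contains at least $N/(320\sigma)>2\theta N/K$ members of $T_\psi$. The block $e$ of one of these members is mapped to a light vertex. The copy $\psi(G)$ contains the pair of this target at $\psi(e)$, and hence an edge of Breaker. So $\rr(G)>\theta N$, which proves (i).

\subsection{Blocks of Size Two}

Let $k=2$ and $n=d^{16}$. Put $\theta=\lfloor c\ln D/\ln\ln D\rfloor$ and $K_j=(10^5\theta^2)^j$, where $c>0$ is a constant so small that $K_{32\theta}\le\sqrt D$. Let $H$ have at most $\theta N$ edges. For some $0\le j<32\theta$, the vertices with degree in $(K_j,K_{j+1}]$ have degree sum at most $N/16$. Call these vertices \emph{middle}, those of smaller degree \emph{low}, and the rest \emph{high}.

A \emph{target} is now a set $\{x,x'\}$ of two vertices of $H$ with no middle common neighbor and at most $32\theta$ low common neighbors. Its \emph{pairs} are the sets $\{xy,x'y\}$, where $y$ is a low common neighbor. Define adjacency as before. An edge lies in pairs of at most $2K_j$ targets, so every target has at most $\sigma:=128\theta K_j$ neighbors.

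Fix an embedding $\psi$. By (R2), a low or middle vertex $y$ is adjacent to the images of both hubs of at most $4\deg y$ blocks. So at most $N/4$ blocks have such a middle vertex, and at most $N/4$ have more than $32\theta$ such low vertices. By (R1), the hubs of the other blocks are mapped to a set $T_\psi$ of at least $M:=\lceil N/4\rceil$ targets.

The board has at most $2\theta N$ non-isolated vertices, so there are at most $(2\theta N)^m=e^{O(m\ln D)}$ sets $T_\psi$. On the other hand, $M/\sigma=\Omega(m\sqrt D/\theta)$. Lemma \ref{l:select} therefore gives an independent set with at least $N/(64\sigma)>2\theta N/K_{j+1}$ members in every $T_\psi$. This exceeds the number of high vertices, so $\psi$ maps one of the corresponding blocks to a low vertex. Thus every copy of $G$ contains a pair of a target in the independent set, and Breaker wins by pairing. This proves (ii) and completes the proof of Theorem \ref{t:lower}. \qed

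\end{document}
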